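\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tN}{\tilde N}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{Df}{Definition}[section]
\newtheorem{Th}[Df]{Theorem}
\newtheorem{Lem}[Df]{Lemma}
\newtheorem{Com}[Df]{Comment}

\begin{document}
\title{Compensator Characterizations of Point Processes on $\RR_+^d$,\\ With and Without Conditional Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ivanoff proved that the *-compensator determines the law of a strictly simple planar point process that satisfies the conditional independence property (F4) and has continuous conditional avoidance probabilities. We show that in the plane (F4) alone is enough, and we extend the result to marked point processes in every dimension. Conditional independence over lower layers is necessary and sufficient for the *-compensator to depend only on the past. Such a compensator determines the law through a product formula and has an explicit regenerative form, and we identify all the kernels that arise in this way. Continuity, strict simplicity and finite moments are not needed. For $d\geq3$, the usual commutation form of (F4) implies the required independence for strictly simple processes with finite mean, but not in general. Finally, we prove a characterization that uses no conditional independence: a *-compensator dominated by a finite measure with atoms smaller than one always determines the law. Neither condition on the dominating measure can be dropped.
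\end{abstract}

\noindent{\bf Keywords and phrases:} marked point process, compensator, strong martingale, conditional independence, single line process, avoidance probability, product integral

\medskip
\noindent{\bf AMS Subject Classifications:} 60G55, 60G48, 60G60.

\section{Background and Motivation}\label{s1}

For a point process on $\RR_+$, the compensator is a complete substitute for the law. Jacod's theory \cite{Jacod} has three parts:
\begin{itemize}
\item The compensator can be written down from the conditional distributions of the successive points.
\item Regarded as a function of the path, it determines the law of the process.
\item Up to explosion, every predictable random measure with jumps of size at most one is a compensator.
\end{itemize}
The marks are arbitrary, and no continuity is required.

How much of this survives on $\RR_+^d$? We study the question for the *-compensator, which predicts the increment at $t$ from everything that does not lie in the future of $t$. Its existence and uniqueness are treated in \cite{Dozzi,Gushchin,Last}, and it characterizes the Poisson and Cox processes \cite{IM}. In general it does not determine the law. A characterization can be recovered by changing the object: one may treat one coordinate as time and the other as a mark \cite{Jacod,MN}, or embed the process in a larger space \cite{MM,IMP}. For the *-compensator itself, the strongest result known to us is due to Ivanoff (\cite{Ivanoff}, Theorem 7.1). She considers an unmarked planar process with finite mean that is strictly simple (no two points share a coordinate), satisfies the conditional independence property (F4), and has continuous conditional avoidance probabilities. She obtains a regenerative formula for its *-compensator and deduces that the law is determined. Her paper ends with four problems: to remove continuity, to allow marks, to describe all *-compensators under (F4), and to find the right hypothesis for $d>2$.

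Theorem \ref{main} solves these four problems, and also removes strict simplicity and the moment assumption. Its hypothesis is conditional independence over lower layers, which in the plane is just (F4). This hypothesis is exactly equivalent to the existence of a *-compensator that depends only on the past. Consequently such a compensator determines the law among {\em all} point processes, and not only among those known to satisfy (F4). Theorem \ref{commute} compares the hypothesis with the classical commutation property when $d\geq3$.

It is then natural to ask whether conditional independence is needed at all. Without some restriction the law is not determined, but Theorem \ref{free} shows that a bound on the compensator is enough. In particular, every point process on a bounded window with a bounded *-intensity is characterized by that intensity.

Several of our tools are borrowed. We reduce to one dimension by Morton's Z-order \cite{Morton}. The decomposition into single line processes comes from \cite{MM,IMP}, and its use in a regenerative formula from \cite{Ivanoff}. Our construction of the compensator disintegrates a Campbell measure, in the spirit of \cite{Kallenberg,Last}. The product formula for the law is a continuous analogue of the factorization of a Bayesian network or partially ordered Markov model \cite{CD,DF}.

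The paper is organized as follows. We recall the one-dimensional theory in \S\ref{s2}, and define compensators and the independence conditions in \S\ref{s3}. The geometry of configurations is discussed in \S\ref{s4} and stopping sets in \S\ref{s5}. The compensator is constructed in \S\ref{s6}, and the main theorem follows in \S\ref{s7}. In \S\ref{s8} we dispense with conditional independence, and \S\ref{s9} lists some remaining questions.

\section{The compensator on $\RR_+$}\label{s2}

Information available at the origin is modelled by an arbitrary probability space $(\Omega_0,\F_0,Q)$. Throughout, all functions and kernels may depend measurably on $\omega_0\in\Omega_0$, and we suppress this variable. A kernel is s-finite if it is a countable sum of finite kernels. We use the convention $0\cdot\infty=0$.

If $\Lambda$ is a measure with atoms of size at most one and diffuse part $\Lambda^c$, put
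$$\prod_B(1-d\Lambda):=e^{-\Lambda^c(B)}\prod_{t\in B}(1-\Lambda\{t\})\quad\mbox{if }\Lambda(B)<\infty,$$
and let the product be 0 if $\Lambda(B)=\infty$. It is multiplicative over disjoint sets and does not refer to any ordering of $B$.

Consider a point process with marks in a Polish space and points $x_i=(\tau_i,y_i)$, where $0<\tau_1<\tau_2<\cdots$ and bounded intervals contain finitely many points. The filtration is generated by $\F_0$ and the process. Write $\eta_n=(x_1,\dots,x_n)$ and $\tau_0=0$. Let $b(\eta_n,dx)$ be an s-finite kernel that is carried by the times after $\tau_n$ and has mass at most one at each time. Let $S_{\eta_n}(u)$ be the product integral of its time marginal over $(\tau_n,u)$. Define a measure $j_u$ on finite sequences by
\begin{equation}\label{ju}
j_u(d\eta_n):=I(\tau_n<u)\,S_{\eta_n}(u)\prod_{i=1}^nS_{\eta_{i-1}}(\tau_i)\,b(\eta_{i-1},dx_i),\qquad n\geq0.
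\end{equation}
We need the classical theory in the following form (\cite{Jacod}, \S3; see also \cite{LB}).

\begin{Th}\label{jacod}
The compensator is a.s.\ unique. It equals $b(\eta_n,\cdot)$ on $(\tau_n,\tau_{n+1}]$ for all $n$ if and only if, for every integer $u$, the conditional law given $\F_0$ of the points in $(0,u)$ is $j_u$. Each $j_u$ has mass at most one. A process with this compensator exists if and only if each $j_u$ has mass one, $Q$-a.s.
\end{Th}

\begin{Com}{\rm
Let $F_\eta$ be the conditional law of the next point given the earlier points $\eta$. The compensator property says that $F_\eta(dx)=F_\eta(\tau\geq v)\,b(\eta,dx)$, where $v$ is the time of $x$. The product limit formula solves this equation, giving $F_\eta(dx)=S_\eta(v)b(\eta,dx)$ and hence (\ref{ju}). If points are drawn successively from these measures, the mass missing from $j_u$ is the probability that the drawing breaks down before $u$. This happens when infinitely many points appear, or when a time is reached after which $b(\eta,\cdot)$ is infinite on every interval.}
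\end{Com}

\section{Compensators on $\RR_+^d$}\label{s3}

Let $T=\RR_+^d$ have the coordinatewise order. We write $s<t$ if $s\leq t$ and $s\neq t$. Intervals such as $[s,t)$, $(s,t]$ and $[s,\infty)$ are products of one-dimensional intervals. A {\em lower layer} is a Borel set that contains $[0,t]$ whenever it contains $t$. An {\em upper layer} is the complement of a lower layer.

Marks lie in a Polish space $Y$, and $X:=T\times Y$. In order relations, and in statements such as $x\in B$ with $B\subseteq T$, a point $x\in X$ stands for its location in $T$. For a measure $A$ on $X$, $A(B)$ means $A(B\times Y)$. A {\em configuration} $\omega$ is a subset of $X$ with at most one point at each location and finitely many points in each bounded subset of $T$. (Multiplicities can be recorded as marks.) We identify $\omega$ with its counting measure. Its restriction to $B$ is $\omega_B$, so that $\omega_{<x}$ and $\omega_{\not\geq x}$ have the obvious meaning, and $\omega(<x)$ is the number of points in $\omega_{<x}$.

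A point process is a law $P$, with first marginal $Q$, on the product of $\Omega_0$ and the space of configurations. The second coordinate is denoted by $N$, and $\F(B):=\F_0\vee\sigma(N_B)$.

A dyadic cube of level $n\geq0$ is a cube $\Delta=[s,s')$ of side $2^{-n}$ with $s\in2^{-n}\mathbf Z_+^d$. Put
$$\Delta^*:=T\setminus[s,\infty),\qquad \Delta^-:=[0,s')\setminus\Delta .$$
Let $\Delta_n(x)$ be the cube of level $n$ that contains $x$. Then $\Delta_n(x)^*\uparrow\{t:t\not\geq x\}$. For each $(\omega,x)$, local finiteness gives
\begin{equation}\label{local}
\omega_{\Delta_n(x)^-}=\omega_{<x}\quad\mbox{and}\quad\omega_{\Delta_n(x)}=\omega_{\{x\}}\qquad\mbox{for all large }n.
\end{equation}

\begin{Df}
A measurable function $f(\omega,x)$ is *-predictable if $f(\omega,x)=f(\omega_{\not\geq x},x)$, and causal if $f(\omega,x)=f(\omega_{<x},x)$. A causal kernel is a kernel of the form
$$\alpha(\omega,dx)=\beta(\omega_{<x},dx):=\sum_{\eta\subseteq\omega,\ \eta\ {\rm finite}}I(\omega_{<x}=\eta)\,\beta(\eta,dx),$$
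where $\beta$ is an s-finite kernel from finite configurations to $X$ and $\beta(\eta,\{t\})\leq1$ for all $\eta$ and $t$.
\end{Df}

Since $\omega_{\Delta_n(x)^*}\uparrow\omega_{\not\geq x}$, the *-predictable $\sigma$-field is generated by the $\pi$-system of sets
\begin{equation}\label{pi}
G\times(\Delta\times B),\qquad\Delta\mbox{ a dyadic cube},\ G\in\F(\Delta^*),\ B\subseteq Y\mbox{ Borel}.
\end{equation}

Two kinds of kernels will occur. The first are the causal kernels. The second are the {\em dominated} kernels $\alpha(\omega,dx)=\lambda(\omega,x)\nu(dx)$, where $\nu$ is a finite measure and $\lambda$ is *-predictable with $0\leq\lambda\leq1$.

\begin{Df}
A kernel $\alpha$ of either kind is the *-compensator of $N$ if
\begin{equation}\label{comp}
E\int f(N,x)\,N(dx)=E\int f(N,x)\,\alpha(N,dx)
\end{equation}
for every *-predictable $f\geq0$. We then write $\tN^*:=\alpha(N,\cdot)$.
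\end{Df}

As in \cite{Jacod}, to say that the compensator determines the law means that $Q$ and the kernel $\alpha$ determine $P$. When $N$ has finite mean (that is, $EN([0,t])<\infty$ for all $t$), our definition agrees with the one in \cite{Ivanoff}, as we now check. Put $D_s:=T\setminus(s,\infty)$.

\begin{Lem}
Suppose that $N$ has finite mean and that (\ref{comp}) holds. Divide $(0,t]$ into $2^{nd}$ congruent cells $c=(s,s']$. Then for every Borel $B\subseteq Y$,
$$\sum_cE[N(c\times B)\mid\F(D_s)]\longrightarrow\tN^*((0,t]\times B)\quad\mbox{in }L^1.$$
\end{Lem}

\pf We omit $B$ from the notation. By (\ref{comp}), $N$ may be replaced by $A:=\alpha(N,\cdot)$ in the sum. It is therefore enough to find $\F(D_s)$-measurable variables $a_c$ with $E\sum_c|A(c)-a_c|\to0$.

In the dominated case take $a_c=\int_c\lambda(N_{D_s},x)\nu(dx)$. Since $N$ is finite, $N_{D_s}=N_{\not\geq x}$ once the cell containing $x$ is small, and dominated convergence applies.

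In the causal case write $\beta$ as a sum of finite kernels. The corresponding series for $A((0,t])$ converges in $L^1$, so we may treat each term separately and assume that $\beta$ is finite. Take $a_c=\min(2,\alpha(N_{D_s},c))$. If $N(c)=0$ then $a_c=\min(2,A(c))$, and $A(c)<2$ for all cells when $n$ is large. If $c$ shrinks to a point $x$ of $N$, then $a_c$ and $A(c)$ both tend to $A(\{x\})$. Hence $\sum_c|A(c)-a_c|\to0$, and this sum is at most $A((0,t])+2N((0,t])$.\epf

We turn to conditional independence.

\begin{Df}
$N$ satisfies (CI) if
$$\F(L_1)\perp\F(L_2)\mid\F(L_1\cap L_2)$$
for all lower layers $L_1,L_2$. It satisfies (F4) if this holds for all $L_1=[0,s]$, $L_2=[0,t]$.
\end{Df}

Thus (F4) is the usual requirement that the conditional expectations given the $\sigma$-fields $\F([0,t])$ commute, with product given by the meet. Taking $L_1=[0,s')$ and $L_2=\Delta^*$, we see that (CI) implies
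\begin{equation}\label{cube}
N_\Delta\perp\F(\Delta^*)\mid\F(\Delta^-)\qquad\mbox{for every dyadic cube }\Delta.
\end{equation}
The converse is part of Theorem \ref{main}. So the next result gives conditions under which (F4) and (CI) are equivalent. Case (a) is essentially known \cite{Dozzi,Ivanoff}.

\begin{Th}\label{commute}
(F4) implies (\ref{cube}) in each of the following cases:
\begin{itemize}
\item[(a)] $d\leq2$;
\item[(b)] $N$ has finite mean and a.s.\ no two of its points have the same first coordinate.
\end{itemize}
\end{Th}

\pf By martingale convergence, (F4) extends to all boxes $\prod_i[0,a_i)$ with $0\leq a_i\leq\infty$. For $\Delta=[s,s')$ let $H_i:=\{u\in T:u_i<s_i\}$, so that $\Delta^*=\bigcup_iH_i$. Apply (F4) to $[0,s')$ and $H_i$. Since $[0,s')\cap H_i\subseteq\Delta^-\subseteq[0,s')$, we get
\begin{equation}\label{half}
N_\Delta\perp\F(H_i)\mid\F(\Delta^-),\qquad i=1,\dots,d.
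\end{equation}

(a) For $d=1$ there is nothing to prove. For $d=2$, apply (F4) also to $\{u_1<s_1'\}$ and $H_2$. In the same way this gives $N_\Delta\perp\F(H_2)\mid\F(\Delta^-\cup H_1)$. Together with (\ref{half}) for $i=1$, the chain rule for conditional independence yields (\ref{cube}).

(b) Fix $W=[0,m)^d$ with $m$ an integer, and restrict $N$ to $W$. Let $q_\Delta$ be the conditional law of $N_\Delta$ given $\F(\Delta^-)$. Define a law $P_n$ by drawing the contents of the cubes of level $n$ from the kernels $q_\Delta$, in lexicographic order. Any other order compatible with $\leq$ gives the same law. Hence under $P_n$, (\ref{cube}) holds within $W$ for all cubes of level at most $n$. Conditional independence is preserved by convergence in total variation \cite{Lauritzen}. So it suffices to show that $P_n\to P$ in total variation, and then to let $m\to\infty$.

Let $S:=\{u\in W:s_1\leq u_1<s_1'\}$ be the slab containing $\Delta$. The cubes that precede $\Delta$ form a set $\Delta^{\circ}=(W\cap H_1)\cup S'$, where $S'\subseteq S\cap(H_2\cup\dots\cup H_d)$. Let $0\leq F\leq1$ be measurable, and pass from $P_n$ to $P$ one cube at a time. This expresses $E_PF-E_{P_n}F$ as a sum over $\Delta$ of terms
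$$Ef(N_{\Delta^\circ},N_\Delta)-E\int f(N_{\Delta^\circ},\zeta)\,q_\Delta(d\zeta),$$
where $f$ depends on $\Delta$. After subtracting $f(\cdot,\emptyset)$ we may assume that $|f|\leq1$ and $f(\cdot,\emptyset)=0$. If $N_{\Delta^\circ}$ is replaced by $N_{W\cap H_1}$ in the first argument of $f$, the term vanishes, by (\ref{half}) with $i=1$. The term is therefore bounded in absolute value by
$$2\sum_{i\geq2}E\Big[I(N(S\cap H_i)>0)\,\big\{I(N(\Delta)>0)+P(N(\Delta)>0\mid\F(\Delta^-))\big\}\Big].$$
By (\ref{half}), this equals $4\sum_{i\geq2}P(N(S\cap H_i)>0,\,N(\Delta)>0)$. The sum over $\Delta$ is at most $4(d-1)$ times the expected number of points of $N_W$ that share a slab with another point. This tends to 0 by dominated convergence.\epf

\begin{Com}{\rm
For $d\geq3$, (F4) is in general weaker than (CI). Let $N$ live on the three sites $(1,2,2)$, $(2,1,2)$, $(2,2,1)$, and let the occupied set be uniform over the subsets of even size. This is Bernstein's example of pairwise independent events. A box $[0,t]$ contains none, one or all of the sites, so (F4) holds. But any two sites determine the third, so (CI) fails. The sums in the preceding lemma converge to $N$ itself, and the same is true when ``even'' is replaced by ``odd''.}
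\end{Com}

\section{The geometry of configurations}\label{s4}

\noindent{\bf A total order.} List the unit cubes as $\Delta^0,\Delta^1,\dots$ so that the coordinate sums of their lower corners do not decrease. Number the $2^d$ children of each dyadic cube from $0$ to $2^d-1$ in lexicographic order, and let $c_n(t)$ be the number of $\Delta_n(t)$. For $t\in\Delta^j$ put
$$\varphi(t):=1+j+\sum_{n\geq1}c_n(t)2^{-dn}.$$
The digits $c_n(t)$ are not eventually all equal to $2^d-1$, so $\varphi$ is a Borel injection. Write $s\prec t$ if $\varphi(s)<\varphi(t)$. This is the Z-order, and it has the following properties:
\begin{itemize}
\item $s<t$ implies $s\prec t$.
\item The sets $W_m:=\{\varphi<m\}$ are bounded lower layers, and every bounded set lies in one of them.
\item Each dyadic cube $\Delta$ is an interval for $\prec$, and all points that precede it belong to $\Delta^*$.
\end{itemize}
The map $x\mapsto(\varphi(x),x)$ turns $N$ into a marked point process on $\RR_+$. Its predictable functions are those with $f(\omega,x)=f(\omega_{\prec x},x)$, and we call them $\prec$-predictable. Note that
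$$\mbox{causal}\ \Rightarrow\ \prec\mbox{-predictable}\ \Rightarrow\ \mbox{*-predictable}.$$

\medskip
\noindent{\bf Product measures.} Given a causal kernel $\alpha$, define a measure $K$ on finite configurations by
$$\int h\,dK:=\sum_{n\geq0}\int_{x_1\prec\dots\prec x_n}h(\{x_1,\dots,x_n\})\,\alpha(\emptyset,dx_1)\,\alpha(\{x_1\},dx_2)\cdots\alpha(\{x_1,\dots,x_{n-1}\},dx_n).$$
Let $\pi(\omega,B)$ be the product integral of $\alpha(\omega,dt\times Y)$ over those $t\in B$ at which $\omega$ has no point. For a bounded lower layer $L$ put
\begin{equation}\label{J}
J_L(d\omega):=I(\omega\subseteq L)\,\pi(\omega,L)\,K(d\omega).
\end{equation}
Informally,
$$J_L(d\omega)=\prod_{x\in\omega}\beta(\omega_{<x},dx)\prod_{t\in L\setminus\omega}\big(1-\beta(\omega_{<t},dt\times Y)\big).$$
Under $\varphi$, the measure $J_{W_m}$ is exactly the measure $j_m$ of (\ref{ju}).

The next lemma expresses the fact that $K$ does not depend on the choice of $\prec$. For finite $\eta$, let $K^\eta$ be the measure $K$ built from the causal kernel $\zeta\mapsto\alpha(\eta\cup\zeta,\cdot)$ on the locations not occupied by $\eta$.

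\begin{Lem}\label{split}
Suppose that $h(\eta,\zeta)\geq0$ vanishes whenever some point of $\zeta$ is $\leq$ some point of $\eta$. Then
$$\int\sum_{\eta\subseteq\omega}h(\eta,\omega\setminus\eta)\,K(d\omega)=\int\!\!\int h(\eta,\zeta)\,K^\eta(d\zeta)\,K(d\eta).$$
\end{Lem}

\pf For a strict partial order $\sigma$ on $\{1,\dots,n\}$, consider the tuples $(x_1,\dots,x_n)$ with distinct locations such that $x_i<x_j$ if and only if $i<_\sigma j$. Define a measure $K_\sigma$ on these tuples by integrating each $x_i$ against $\beta(\{x_j:j<_\sigma i\},dx_i)$, with the integrals nested according to a linear extension of $\sigma$. Two linear extensions are connected by interchanges of adjacent incomparable indices. By Tonelli's theorem, $K_\sigma$ does not depend on the extension.

It follows that $K_n:=\sum_\sigma K_\sigma$ is a symmetric measure. On $\{x_1\prec\dots\prec x_n\}$ it agrees with the $n$th term of $K$, so that term is the image of $K_n/n!$. The left side of the identity is thus
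$$\sum_{a,b\geq0}\frac1{a!\,b!}\int h(\{x_1,\dots,x_a\},\{x_{a+1},\dots,x_{a+b}\})\,dK_{a+b}.$$
Every $\sigma$ that contributes has a linear extension in which $1,\dots,a$ come first. Using such an extension, and the same description of $K$ and $K^\eta$, we obtain the right side.\epf

\noindent{\bf Single line processes.} For $k\geq0$ define the lower layers
$$V_k(\omega):=\{t:\omega(<t)<k\}.$$
Let $N^{(k)}$ be the restriction of $N$ to $V_k(N)$, and put $M_k:=N^{(k)}\setminus N^{(k-1)}$. Thus $M_k$ consists of the points that have exactly $k-1$ points below them. These points are mutually incomparable, so $M_k$ is a single line process, and $N=\sum_kM_k$. Put $R_k(\eta):=\{t:\eta(<t)=k-1\}$. Then
\begin{equation}\label{layer}
V_k(N)\setminus V_{k-1}(N)=\{t\in R_k(N^{(k-1)}):M_k(<t)=0\},
\end{equation}
and $N_{<t}=N^{(k-1)}_{<t}$ on this set. Indeed, if $N(<t)=k-1$, then every point below $t$ belongs to $N^{(k-1)}$. Conversely, suppose that $N^{(k-1)}(<t)=k-1$ and $N(<t)\geq k$. A minimal point of $N_{<t}\setminus N^{(k-1)}$ has exactly $k-1$ points below it, so $M_k(<t)>0$.

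\section{Stopped processes and their distributions}\label{s5}

\begin{Df}
A causal stopping set is a family of lower layers $V(\omega)$ such that $I(t\in V(\omega))$ is a causal function. It is bounded if all $V(\omega)$ lie in one bounded set.
\end{Df}

Deterministic lower layers and the sets $V_k$ are examples, and the class is closed under finite unions and intersections. Write $\omega^V:=\omega_{V(\omega)}$. We have $V(\omega^V)=V(\omega)$. This is clear at any $t$ with $\omega_{<t}=\omega^V_{<t}$. At any other $t$, choose a minimal point $y$ of $\omega_{<t}\setminus\omega^V$. Then $\omega_{<y}=\omega^V_{<y}$, so $y$ lies in neither set, and hence $t$ lies in neither set.

\begin{Lem}\label{stop}
Let $\alpha$ be causal, and suppose that (\ref{comp}) holds for all $\prec$-predictable $f\geq0$. If $V$ is a bounded causal stopping set, then the conditional law of $N^V$ given $\F_0$ is
$$J_V(d\omega):=I(\omega\subseteq V(\omega))\,\pi(\omega,V(\omega))\,K(d\omega).$$
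\end{Lem}

\pf The kernel $\alpha^V(\omega,dx):=I(x\in V(\omega))\,\alpha(\omega,dx)$ is causal, and $\alpha^V(N,\cdot)=\alpha^V(N^V,\cdot)$. If $f$ is $\prec$-predictable, then so is $f(\omega^V,x)I(x\in V(\omega))$. Hence $N^V$ and $\alpha^V$ satisfy (\ref{comp}) for $\prec$-predictable functions. Apply Theorem \ref{jacod} with $m$ so large that $W_m$ contains every $V(\omega)$. The measure $J_{W_m}$ built from $\alpha^V$ is $J_V$.\epf

\begin{Lem}\label{markov}
Under the hypotheses on $\alpha$ in Lemma \ref{stop}, $N$ satisfies (CI).
\end{Lem}

\pf By martingale convergence we may assume that $L_1$ and $L_2$ are bounded. Put $L_0=L_1\cap L_2$ and $B_i=L_i\setminus L_0$. No point of $B_1$ is comparable with a point of $B_2$, and the restriction of $\alpha(\omega,\cdot)$ to $L_i$ depends only on $\omega_{L_i}$. Apply Lemma \ref{stop} to $L_1\cup L_2$, and then Lemma \ref{split} twice. Given $\F_0$, the law of $(N_{L_0},N_{B_1},N_{B_2})$ is found to be
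$$J_{L_0}(d\eta)\prod_{i=1}^2\Big\{I(\zeta_i\subseteq B_i)\,\pi(\eta\cup\zeta_i,B_i)\,K^\eta(d\zeta_i)\Big\}.$$
For each $\eta$ this is a product measure in $(\zeta_1,\zeta_2)$.\epf

\section{Construction of the compensator}\label{s6}

This section contains the central step. We first construct a causal kernel that compensates $N$ against causal functions; this can be done for every point process. Conditional independence then allows us to enlarge the class of test functions. To avoid moment assumptions we use the weight
$$w(\omega,x):=3^{-\omega(\prec x)}.$$
It is positive and $\prec$-predictable, and $\int w(\omega,x)\,\omega(dx)\leq3/2$.

\begin{Lem}\label{project}
For every point process there is a causal kernel $\alpha$ such that
\begin{equation}\label{weak}
E\int fw\,dN=E\int fw\,d\alpha(N,\cdot)\qquad\mbox{for all causal }f\geq0.
\end{equation}
\end{Lem}

\pf For finite $\eta\subseteq\omega$, let $k(\eta,\omega)$ be the number of points of $\omega$ up to and including the $\prec$-last point of $\eta$, with $k(\emptyset,\omega)=0$. Then
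$$\sum_{\eta\subseteq\omega}3^{-k(\eta,\omega)}\leq1+\sum_{k\geq1}2^{k-1}3^{-k}=2.$$
We may therefore disintegrate a finite measure with respect to $(\omega_0,\eta)$:
$$E\sum_{\eta\subseteq N}3^{-k(\eta,N)}h(\eta,N)=\int\!\!\int h(\eta,\omega)\,G(\eta,d\omega)\,\rho(d\eta).$$
Here $\rho$ is a finite measure in $(\omega_0,\eta)$ and $G$ is a probability kernel. Put
$$v(\eta,\omega,t):=I(\omega_{<t}=\eta)\,3^{k(\eta,\omega)}\,w(\omega,t).$$
If $\omega_{<t}=\eta$, then $\omega(\prec t)\geq k(\eta,\omega)$. So $0\leq v\leq1$, and $v>0$ exactly when $\omega_{<t}=\eta$. Define
$$g(\eta,t):=\int v(\eta,\omega,t)\,G(\eta,d\omega),\qquad\gamma(\eta,dx):=\int v(\eta,\omega,x)\,\omega(dx)\,G(\eta,d\omega).$$
Then $g\leq1$, $\gamma(\eta,X)\leq3/2$ and $\gamma(\eta,\{t\})\leq g(\eta,t)$. Hence
$$\beta(\eta,dx):=I(g(\eta,x)>0)\,\frac{\gamma(\eta,dx)}{g(\eta,x)}$$
defines a causal kernel $\alpha$. The two sides of (\ref{weak}) are
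$$\int\!\!\int f(\eta,x)\,\gamma(\eta,dx)\,\rho(d\eta)\quad\mbox{and}\quad\int\!\!\int f(\eta,x)\,g(\eta,x)\,\beta(\eta,dx)\,\rho(d\eta).$$
It remains to show that $\gamma(\eta,Z)=0$, where $Z:=\{t:g(\eta,t)=0\}$.

Fix $\eta$, and let $D=[0,s')$ be a box with a dyadic corner. Let $D'$ be the set of $t\in D$ that lie strictly above every point of $\eta$. Define a measure $\mu_D$ on $D'$ by
$$\mu_D(B):=G\big(\eta,\{\omega:\omega_D=\eta\cup\{y\}\mbox{ for some }y\in B\}\big).$$
If $x,y\in D'$, $\omega_D=\eta\cup\{y\}$ and $y\not<x$, then $\omega_{<x}=\eta$. For $x\in Z$ the last event is $G(\eta,\cdot)$-null. So for each $x\in Z\cap D'$ we have $y<x$ for $\mu_D$-almost every $y$. By symmetry, $\mu_D\otimes\mu_D$-almost every pair in $Z\times Z$ satisfies both $y<x$ and $x<y$. Thus $\mu_D(Z)=0$.

Finally, if $y\in\omega$ and $\omega_{<y}=\eta$, then by (\ref{local}) we have $\omega_D=\eta\cup\{y\}$ for one of the countably many boxes $D$. Therefore $\gamma(\eta,Z)=0$.\epf

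\begin{Th}\label{exist}
If (\ref{cube}) holds, then the kernel of Lemma \ref{project} is the *-compensator of $N$.
\end{Th}

\pf Let $A:=\alpha(N,\cdot)$, and let $M$ denote either $N$ or $A$. By (\ref{weak}), $E\int w\,dM\leq3/2$. Fix a dyadic cube $C$, a Borel set $B\subseteq Y$, and an $\F(C^*)$-measurable $\xi$ with $0\leq\xi\leq1$. We claim that
\begin{equation}\label{claim}
E\int_{C\times B}\xi w\,dN=E\int_{C\times B}\xi w\,dA.
\end{equation}
Given this, the two finite measures $f\mapsto E\int fw\,dM$ agree on the sets (\ref{pi}), and hence on all *-predictable $f$. Replacing $f$ by $f/w$ then proves (\ref{comp}).

Let $\Delta=[s,s')\subseteq C$ be a cube of level $n$. Let $w_\Delta:=3^{-j}$, where $j$ is the number of points of $N$ that precede $\Delta$. Both $\xi$ and $w_\Delta$ are $\F(\Delta^*)$-measurable. Choose a measurable function $h_\Delta$ with values in $[0,1]$ such that
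$$E[\xi w_\Delta\mid\F(\Delta^-)]=h_\Delta(N_{\Delta^-})\,E[w_\Delta\mid\F(\Delta^-)].$$
Let $I_n(x)$ be the indicator that no point of $N$ in $\Delta_n(x)$ precedes $x$. Then $wI_n=w_\Delta I_n$ on $\Delta$. Since $\alpha$ is causal, the variable $U:=\int_{\Delta\times B}I_n\,dM$ is $\F([0,s'))$-measurable for both choices of $M$. Using (\ref{cube}) twice, we get
$$E[\xi w_\Delta U]=E\big[E[\xi w_\Delta\mid\F(\Delta^-)]\,U\big]=E\big[h_\Delta(N_{\Delta^-})\,w_\Delta U\big].$$
Summing over $\Delta$ gives
\begin{equation}\label{step}
E\int_{C\times B}\xi I_nw\,dM=E\int_{C\times B}h_{\Delta_n(x)}\big(N_{\Delta_n(x)^-}\big)\,I_nw\,dM.
\end{equation}
Now define the causal functions
$$f_n(\omega,x):=I(x\in C\times B)\,h_{\Delta_n(x)}\big((\omega_{<x})_{\Delta_n(x)^-}\big).$$
By (\ref{local}), for each $(\omega,x)$ and all large $n$ we have $I_n(x)=1$, and the integrand on the right of (\ref{step}) equals $f_nw$. Dominated convergence shows that
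$$E\int_{C\times B}\xi w\,dM=\lim_{n\to\infty}E\int f_nw\,dM.$$
By (\ref{weak}), the right side is the same for $M=N$ and $M=A$. This proves (\ref{claim}).\epf

\section{The characterization of a general point process}\label{s7}

We can now assemble the main result. Let $\G_k:=\F_0\vee\sigma(M_1,\dots,M_k)$. Fix a regular conditional law of $M_k$ given $\G_{k-1}$, and use it to define the conditional mean measure $E[M_k(dx)\mid\G_{k-1}]$ and the conditional avoidance probabilities
$$P_0^{(k)}(L):=P(M_k(L)=0\mid\G_{k-1}).$$

\begin{Th}\label{main}
Let $N$ be a marked point process on $\RR_+^d$, $d\geq1$.
\begin{enumerate}
\item The following are equivalent: (CI); condition (\ref{cube}); $N$ has a causal *-compensator. In the cases covered by Theorem \ref{commute}, and in particular for every planar process, they are also equivalent to (F4).
\item A causal kernel $\alpha$ is the *-compensator of $N$ if and only if, for every bounded lower layer $L$, the conditional law of $N_L$ given $\F_0$ is the measure $J_L$ of (\ref{J}). Hence $Q$ and $\alpha$ determine the law of $N$. The random measure $\alpha(N,\cdot)$ is a.s.\ unique.
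\item A causal kernel is the *-compensator of some point process with initial law $Q$ if and only if, for every bounded lower layer $L$, $J_L$ has mass one $Q$-a.s.
\item Suppose that $N$ has the causal *-compensator $\alpha$, and let $\Lambda_k$ be the restriction of $\alpha(N^{(k-1)},\cdot)$ to $R_k(N^{(k-1)})$. Then a.s., for all bounded lower layers $L$,
\begin{equation}\label{avoid}
P_0^{(k)}(L)=\prod_L\big(1-\Lambda_k(dt\times Y)\big),
\end{equation}
and the *-compensator has the regenerative form
\begin{equation}\label{regen}
\tN^*(dx)=\sum_{k=1}^\infty I(M_k(<x)=0)\,\Lambda_k(dx)=\sum_{k=1}^\infty I(M_k(<x)=0)\,\frac{E[M_k(dx)\mid\G_{k-1}]}{P_0^{(k)}(\{t:t<x\})},
\end{equation}
where a term with zero denominator is read as zero.
\end{enumerate}
\end{Th}

\begin{Com}{\rm
In the setting of \cite{Ivanoff}, the $M_k$ are the single line processes used there. The sets $V_k(N)$ differ from the stopping sets $\xi_k(N)$ of that paper only on horizontal and vertical lines through points of $N$, and $\G_k$ is the history of $\xi_k(N)$. Under the continuity assumption made there, (\ref{avoid}) shows that $\Lambda_k$ charges no such line and that $\Lambda_k([0,t])=-\ln P_0^{(k)}([0,t])$. By (\ref{layer}), formula (\ref{regen}) then reads
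$$\tN^*([0,t])=\sum_k\Lambda_k([0,t]\cap\xi_k(N)),$$
with $\Lambda_k$ vanishing on $\xi_{k-1}(N)$. This is Ivanoff's formula. For $d=1$, (\ref{regen}) is Jacod's formula.}
\end{Com}

\noindent{\bf Proof of Theorem \ref{main}.}
\begin{enumerate}
\item We have seen that (CI) implies (\ref{cube}). By Theorem \ref{exist}, (\ref{cube}) yields a causal *-compensator. A causal *-compensator satisfies (\ref{comp}) for $\prec$-predictable functions, so Lemma \ref{markov} gives (CI). The last assertion follows from Theorem \ref{commute}, since (CI) implies (F4).

\item Necessity is Lemma \ref{stop}, and uniqueness follows from Theorem \ref{jacod}. Conversely, suppose that $N_{W_m}$ has conditional law $J_{W_m}$ for every $m$. By Theorem \ref{jacod}, $\alpha$ satisfies (\ref{comp}) for $\prec$-predictable functions. By Lemma \ref{markov} and point 1, $N$ has a causal *-compensator $\alpha'$. Both $\alpha(N,\cdot)$ and $\alpha'(N,\cdot)$ are compensators of $N$ in the Z-order, so they agree a.s. Hence $\alpha$ satisfies (\ref{comp}) for all *-predictable functions.

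\item Necessity follows from point 2. If every $J_{W_m}$ has mass one, Theorem \ref{jacod} provides a process whose restrictions to the sets $W_m$ have these laws. By the proof of point 2, its *-compensator is $\alpha$.

\item The first equality in (\ref{regen}) follows from (\ref{layer}). For the rest, we identify the conditional law of $M_k$. Let $L=W_m\subseteq W=W_{m'}$, and consider the causal stopping sets
$$V:=W\cap V_{k-1},\qquad V':=V\cup(L\cap V_k).$$
Then $N^V=N^{(k-1)}_W$ and $N^{V'}=N^V\cup(M_k)_L$. A configuration satisfies $\omega\subseteq V'(\omega)$ if and only if $\omega=\eta\cup\mu$, where $\eta\subseteq V(\eta)$ and $\mu$ is a set of mutually incomparable points of $L\cap R_k(\eta)$. This decomposition is unique. No point of $\mu$ is $\leq$ a point of $\eta$, and $V(\omega)=V(\eta)$. By (\ref{layer}),
$$V'(\omega)\setminus V(\omega)=\{t\in L\cap R_k(\eta):\mu(<t)=0\}.$$
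On all of $V'(\omega)$ we have $\alpha(\omega,\cdot)=\alpha(\eta,\cdot)$. Lemma \ref{split} therefore gives
$$J_{V'}(d\omega)=J_V(d\eta)\,J_L^{k,\eta}(d\mu),$$
where $J_L^{k,\eta}$ is the measure (\ref{J}) built from the causal kernel
$$\alpha_{k,\eta}(\mu,dx):=I(\mu(<x)=0)\,I(x\in R_k(\eta))\,\alpha(\eta,dx).$$
By Lemma \ref{stop}, $J_L^{k,\eta}$ is the conditional law of $(M_k)_L$ given $\F_0$ and $N_W^{(k-1)}=\eta$. It depends only on $\eta_L$. Letting $m'\to\infty$, we see that it is also the conditional law given $\G_{k-1}$.

This holds a.s.\ for all $m$. By point 2 and its proof, under almost every conditional law the process $M_k$ has the *-compensator $I(M_k(<x)=0)\Lambda_k(dx)$. Evaluating its measures $J_L$ at the empty configuration gives (\ref{avoid}). Applying (\ref{comp}) to functions of $x$ alone gives
$$E[M_k(dx)\mid\G_{k-1}]=P_0^{(k)}(\{t:t<x\})\,\Lambda_k(dx).$$
By Tonelli's theorem, the set where this avoidance probability vanishes is a.s.\ not charged by $I(M_k(<x)=0)\Lambda_k(dx)$. The second equality in (\ref{regen}) follows.\hfill$\Box$
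\end{enumerate}

\begin{Com}{\rm
The condition in point 3 only excludes explosion, since $J_L$ always has mass at most one. It holds whenever $\alpha(\omega,dx)\leq(1+\omega(<x))\,\nu(dx)$ for a measure $\nu$ that is finite on bounded sets. Indeed, each $\alpha(\eta,\cdot)$ is then locally finite. If $N_n$ consists of the first $n$ points drawn in the Z-order, Gronwall's inequality gives $1+E[N_n(W_m)\mid\F_0]\leq e^{\nu(W_m)}$ for all $n$, so no mass is lost.}
\end{Com}

\section{A characterization without conditional independence}\label{s8}

When (CI) fails, the *-compensator at $x$ depends on points that are incomparable with $x$, and it can no longer be used to generate the process in any fixed order. The following examples show that it need not determine the law.

\medskip
\noindent{\bf Examples:}
\begin{enumerate}
\item Let $N$ have a single point $\tau\in\RR_+^2$, whose coordinates are independent exponential variables with rates $a$ and $1/a$. The density of $\tau$ at $t$ equals $P(\tau\geq t)$. So for every $a>0$, (\ref{comp}) holds with the same kernel $I(\omega_{\not\geq t}=\emptyset)\,dt$. This is an instance of the non-uniqueness for single jump processes recalled in \cite{Ivanoff}.
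\item Let $s,t$ be incomparable, $\nu=\delta_s+\delta_t$, $\lambda(\omega,s)=\omega(\{t\})$ and $\lambda(\omega,t)=\omega(\{s\})$. Every mixture of the configurations $\emptyset$ and $\{s,t\}$ has the *-compensator $\lambda\nu$.
\end{enumerate}

In the first example the dominating measure is diffuse and locally finite, but infinite. In the second it is finite, but has atoms of size one. Uniqueness holds as soon as both features are excluded.

\begin{Th}\label{free}
Let $\nu$ be a finite measure on $X$ with $\nu(\{t\}\times Y)<1$ for all $t\in\RR_+^d$, and let $\lambda$ be *-predictable with $0\leq\lambda\leq1$. There is at most one point process with initial law $Q$ and *-compensator $\lambda\nu$.
\end{Th}

\begin{Com}{\rm
If $\nu$ has no atoms in $T$, rescaling allows $\lambda$ to be any bounded *-predictable function. When $\nu$ lives on a chain, the theorem is a case of Theorem \ref{jacod}. When $\nu$ is diffuse and lives on a set of mutually incomparable points, $\lambda$ is the conditional intensity of Papangelou \cite{Papangelou}, which is well known to determine a finite point process. The theorem covers these two extremes and everything between them.}
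\end{Com}

\noindent{\bf Proof of Theorem \ref{free}.} Let $\Gamma$ be the measure $K$ built from the constant kernel $\nu$. Its $n$-point part is the image of $\nu^{\otimes n}/n!$ on tuples with distinct locations. It is finite, $\Gamma(\{\emptyset\})=1$, and it factorizes over disjoint subsets of $T$. Put
$$\kappa:=\prod_T\big(1-\nu(dt\times Y)\big)>0.$$
Call a pair $(\eta,x)$ {\em admissible} if $\eta$ is finite and has no point $\geq x$. ``Almost everywhere'' refers to $Q\otimes\Gamma$ or $Q\otimes\Gamma\otimes\nu$, as appropriate. The image of $\Gamma\otimes\nu^{\otimes j}$ under the map that adds $j$ points at new locations is absolutely continuous with respect to $\Gamma$. So statements that hold almost everywhere remain valid after such additions.

Let $P$ be a solution. Since $EN(T)\leq\nu(X)$, $N$ is a.s.\ finite.
\begin{enumerate}
\item {\em $P$ has a density.} For $h\geq0$, the sum of $h(x_1,\dots,x_{n-1},x)$ over points $x_1\prec\dots\prec x_{n-1}\prec x$ of $N$ is *-predictable. By (\ref{comp}) and induction on $n$,
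$$E\sum_{x_1\prec\dots\prec x_n\ {\rm in}\ N}h(x_1,\dots,x_n)\leq E\int_{x_1\prec\dots\prec x_n}h\,d\nu^{\otimes n}.$$
Hence $P$ has a density $p\leq1$ with respect to $Q\otimes\Gamma$. If $\eta$ has no point in $B\subseteq T$, put
$$p_B(\eta):=\int_{\zeta\subseteq B}p(\eta\cup\zeta)\,\Gamma(d\zeta).$$

\item {\em Upper layers can be empty.} Let $U$ be an upper layer, and let $G\in\F(T\setminus U)$ have positive probability. Put $\tau:=\min\{\varphi(x):x\in N_U\}$, with $\min\emptyset=\infty$. For Borel $B\subseteq\RR_+$, the function $I_G\,I(x\in U)\,I(\varphi(x)\leq\tau)\,I(\varphi(x)\in B)$ is *-predictable. By (\ref{comp}),
$$P(G,\ \tau\in B)\leq\int_BP(G,\ \tau\geq u)\,\nu\circ\varphi^{-1}(du).$$
Thus the hazard of $\tau$ given $G$ is at most $\nu\circ\varphi^{-1}$, and $P(N(U)=0\mid G)\geq\kappa$. In terms of the density,
\begin{equation}\label{void}
p_U(\eta)\leq p(\eta)/\kappa\qquad\mbox{for almost every }\eta\subseteq T\setminus U.
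\end{equation}
Taking $U=T$ gives $p(\emptyset)\geq\kappa$, $Q$-a.s.

\item {\em The equation for the density.} In (\ref{comp}), split the configuration into its parts inside and outside $[x,\infty)$. For almost every admissible pair this gives
\begin{equation}\label{dens0}
p_{>x}(\eta\cup\{x\})=\lambda(\eta,x)\,p_{\geq x}(\eta).
\end{equation}
If $t$ is the location of $x$, then
$$p_{\geq x}(\eta)=p_{>x}(\eta)+\int_{\{t\}\times Y}p_{>x}(\eta\cup\{y\})\,\nu(dy).$$
By (\ref{dens0}), the integral equals $a\,p_{\geq x}(\eta)$, where $a:=\int_{\{t\}\times Y}\lambda(\eta,y)\nu(dy)\leq1-\kappa$. Putting $\ell(\eta,x):=\lambda(\eta,x)/(1-a)\leq1/\kappa$, we obtain
\begin{equation}\label{dens}
p_{>x}(\eta\cup\{x\})=\ell(\eta,x)\,p_{>x}(\eta).
\end{equation}
Note that $\ell$ does not depend on the solution.

\item {\em A Volterra equation.} Apply (\ref{void}) with $U=\{t:t>x\}$ for each $x$. By Fubini's theorem and (\ref{dens}),
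$$p(\eta\cup\{x\})\leq p_{>x}(\eta\cup\{x\})\leq c\,p(\eta),\qquad c:=\kappa^{-2},$$
for almost every admissible pair. So there is a function $r$ with $0\leq r\leq c$, vanishing where $p(\eta)=0$, such that $p(\eta\cup\{x\})=r(\eta,x)p(\eta)$ almost everywhere on admissible pairs. If $\eta$ has no point $>x$, define
$$Z(\eta,x):=\sum_{n\geq0}\int\prod_{i=1}^nr(\eta\cup\{y_1,\dots,y_{i-1}\},y_i)\,\nu(dy_1)\cdots\nu(dy_n),$$
where the integral is over $y_1\prec\dots\prec y_n$, all $>x$. Every pair in the product is admissible, and $1\leq Z\leq e^{c\nu(X)}$. For almost every admissible $(\eta,x)$ we have
$$p_{>x}(\eta)=p(\eta)Z(\eta,x),\qquad p_{>x}(\eta\cup\{x\})=p(\eta\cup\{x\})Z(\eta\cup\{x\},x).$$
Hence (\ref{dens}) becomes
\begin{equation}\label{volterra}
r(\eta,x)=I(p(\eta)>0)\,\ell(\eta,x)\,\frac{Z(\eta,x)}{Z(\eta\cup\{x\},x)}.
\end{equation}
In particular, $p(\eta\cup\{x\})>0$ if and only if $p(\eta)>0$ and $\ell(\eta,x)>0$. Start from $p(\emptyset)>0$ and add points in the Z-order. It follows that, up to a null set, $\{p>0\}$ is the same for all solutions.

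\item {\em Uniqueness.} Let $p',r',Z'$ belong to a second solution. Let $\delta(x)\leq c$ be the essential supremum of $|r-r'|(\eta,x)$ over those $(\omega_0,\eta)$ for which $(\eta,x)$ is admissible. It is measurable, being a limit of $L^j$ norms. By Fubini's theorem, $|r-r'|(\eta,x)\leq\delta(x)$ almost everywhere. The products in $Z$ and $Z'$ therefore differ by at most $c^{n-1}\sum_i\delta(y_i)$. Summing over $n$, we get
$$|Z-Z'|\leq e^{c\nu(X)}\int_{y>x}\delta(y)\,\nu(dy)$$
at both $(\eta,x)$ and $(\eta\cup\{x\},x)$, for almost every admissible pair. The indicator in (\ref{volterra}) is the same for both solutions. So there is a constant $C$, depending only on $\nu$, such that
$$\delta(x)\leq C\int_{y>x}\delta(y)\,\nu(dy)\qquad\mbox{for $\nu$-almost every }x.$$
Iterating $n$ times gives
$$\delta(x)\leq c\,C^n\,\nu^{\otimes n}(y_1<\dots<y_n)\leq c\,\frac{(C\nu(X))^n}{n!}\longrightarrow0.$$
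Thus $r=r'$, and so $p/p(\emptyset)=p'/p'(\emptyset)$ almost everywhere. For $Q$-almost every $\omega_0$ both densities have $\Gamma$-integral one. Therefore $p=p'$.\hfill$\Box$
\end{enumerate}

\section{Conclusion}\label{s9}

All three parts of Jacod's theory hold for the *-compensator on $\RR_+^d$ under (CI), and (CI) is precisely the condition that makes the compensator causal. Without it, the characterization of the law survives for dominated compensators. We have not settled the following questions:
\begin{itemize}
\item Which functions $\lambda$ actually occur in Theorem \ref{free}? A symmetry condition on the solution of (\ref{volterra}) will be needed, as it is for Papangelou intensities.
\item When the law is not determined, can the extreme solutions of (\ref{comp}) be described by boundary conditions at infinity?
\item Is the assumption of a finite mean necessary in Theorem \ref{commute}(b)?
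\end{itemize}

\end{document}
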